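\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\title{On Kuzmin's bound and the number of independent values of a pseudocharacter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic zero, a $d$-dimensional pseudocharacter is determined by its values on words of length at most $d^2$. Kuzmin conjectured that length $d(d+1)/2$ suffices. We prove that Kuzmin's bound is, asymptotically, the exact threshold for factorial growth of the number of independent values. For $m\sim td^2$, the number of independent multilinear values of length $m$ is $m!\,e^{-O(m)}$ if $t<1/2$, and is superexponentially smaller than $m!$ if $t>1/2$. The same numbers count the multilinear generators of matrix invariants, and they are the codimensions of the identity $x^d=0$.

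The proof rests on a moment inequality for Jucys--Murphy elements acting on functions supported on long cycles.
\end{abstract}

\maketitle

\section{Introduction}

The pseudocharacters of Wiles \cite{Wil} and Taylor \cite{Tay} are central functions that satisfy the Frobenius identity, the basic identity of traces of $d\times d$ matrices. By a theorem of Ophir \cite{Oph}, they are equivalent to Chenevier's determinants \cite{Che} as soon as $d!$ is invertible. In characteristic zero, the universal pseudocharacter of a free algebra takes its values in the ring of invariants of tuples of matrices (\cite{Pro}, \cite{Raz}). Its values on long words are polynomials in its values on short words.

This paper is about the following question: how many values of each length are really needed?

Let $f$ be the universal $d$-dimensional pseudocharacter of $\mathbb Q\langle x_1,x_2,\dots\rangle$. Let $g_d(m)$ be the dimension of the span of the values $f(x_{\sigma(1)}\cdots x_{\sigma(m)})$, $\sigma\in S_m$, modulo polynomials in values on shorter words. Since $f$ is central,
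\[a_d(m):=g_d(m)/(m-1)!\ \le\ 1 .\]
By Razmyslov--Procesi theory, $g_d(m)$ is also the dimension of the multilinear part of degree $m-1$ of the free algebra with the identity $x^d=0$. Thus the largest $m$ with $g_d(m)\neq0$ is the nilpotency index $N(d)$ of the Nagata--Higman theorem. Kuzmin \cite{Kuz} and Razmyslov \cite{Raz} proved that
\[d(d+1)/2\le N(d)\le d^2,\]
and Kuzmin conjectured that the lower bound is exact. This is known for $d\le4$ \cite{VL}. Razmyslov's bound was recently improved to $d^2-2$ for $d\ge3$ by Goel \cite{Goe}.

Our main result shows that the size of $g_d(m)$ changes abruptly at Kuzmin's bound.

\begin{thm}\label{main}
\begin{enumerate}
\item[(i)] If $m\le d(d+1)/2$, then $a_d(m)\ge 100^{-d(d+1)/2}$.
\item[(ii)] Let $\eps>0$ and $c>0$. For all sufficiently large $d$ and all $m\ge(\frac12+\eps)d^2$, we have $a_d(m)\le c^m$.
\end{enumerate}
In particular, for $t>0$ and $m=\lfloor td^2\rfloor$, the sequence $(g_d(m)/m!)^{1/m}$ tends to $0$ as $d\to\infty$ if and only if $t>\frac12$.
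\end{thm}

\begin{remark}
The substance of the theorem is (ii). Part (i) is a short consequence of a result of Stembridge, and shows that the constant $\frac12$ is sharp. We do not prove Kuzmin's conjecture, which asserts that $a_d(m)$ vanishes beyond $d(d+1)/2$, and the theorem gives no new bound on $N(d)$ itself.
\end{remark}

Let $S_m$ permute the \emph{letters} $0,\dots,m-1$, and let it act on $\ell^2(S_m)$ by $(\pi\varphi)(\sigma)=\varphi(\sigma\pi)$. Let $G=G(d,m)$ be the space of functions $\varphi$ that are supported on $m$-cycles and satisfy
\begin{equation}\label{frob}
\sum_{\pi\in\Sym(B)}\sgn(\pi)\,\pi\varphi=0
\end{equation}
for every set $B$ of $d+1$ letters. Multilinear trace monomials are indexed by $S_m$, and their relations form the two-sided ideal generated by the antisymmetrizer on $d+1$ letters (\cite{Pro}, \cite{Raz}). Hence $\dim G=g_d(m)$.

Only permutations of one sign contribute to a given value of \eqref{frob}, so the signs may be dropped. This is Razmyslov's observation. It shows that $G$ lies in the isotypic components whose diagrams fit in a $d\times d$ square. The eigenvalues of a Jucys--Murphy element are contents of boxes \cite{OV}. So on these components the operator
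\[X=m^{-1/2}\sum_{j=1}^{m-1}(0\,j)\]
has norm at most $d/\sqrt m$.

The difficulty is to bound this norm from below by $\sqrt2$. We do so by the following inequality, proved in Section 3. Write $\tau(Y)=\tr(QY)/\dim G$, where $Q$ is the orthogonal projection onto $G$.

\begin{prop}\label{moment}
Let $K\ge1$. Let $(d,m)$ run through a sequence with $m\to\infty$, $a_d(m)>0$, and
\begin{equation}\label{regular}
a_d(m-t)\le K^t a_d(m)\qquad(0\le t<m).
\end{equation}
Then every real monic polynomial $\Phi$ of even degree $p$ satisfies $\liminf\tau(\Phi(X)^2)\ge2^{-p}$.
\end{prop}

Condition \eqref{regular} lets us pass to a von Neumann algebra generated by averaged operations of cutting and regluing cycles. We show that all correlations of permutations are implemented by elements of this algebra. They can then be removed from $X^p$ by $p$ commuting projections. The constant $2$ appears because three letters on one cycle have two cyclic orders, and a given $3$-cycle keeps the cycle connected for only one of them.

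The normalization by $m^{|\pi|/2}$ used below is that of Biane \cite{Bia}. The averaging over fresh indices follows Okounkov's proof of Thoma's theorem \cite{Oko}, and we use Kallman's idea of isolating the inner part of an automorphism \cite{Kal}.

\section{A limit algebra}

Until the end of the proof of Proposition \ref{moment} we assume \eqref{regular}. Limits in $m$ are taken along an arbitrary fixed non-principal ultrafilter.

\subsection{Combinatorial preparation}

We call $\sigma(a)$ the \emph{successor} of $a$. Since $\pi\delta_\sigma=\delta_{\sigma\pi^{-1}}$, the operator $\pi$ passes the successor of $a$ to $\pi(a)$. Functions on $S_m$ act by multiplication, and $\pi f\pi^{-1}=f^\pi$, where $f^\pi(\sigma)=f(\sigma\pi)$. We write $|\pi|$ for the least number of transpositions with product $\pi$. For a set $F$ of letters, $\sigma_F\in\Sym(F)$ is the first return map of $\sigma$. If $\pi\in\Sym(F)$, then $(\sigma\pi)_F=\sigma_F\pi$.

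For a set $T$ of $t<m$ letters, define $G^T$ like $G$, but impose \eqref{frob} only for $B$ disjoint from $T$. These equations preserve $\sigma|_T$. So $G^T$ is the orthogonal sum of spaces $G^\theta$, supported on $\{\sigma:\sigma|_T=\theta\}$, where $\theta$ runs over the restrictions of $m$-cycles. Deleting $T$ from the cycles identifies each $G^\theta$ with $G(d,m-t)$. The latter space is invariant under relabelling. Therefore the projection $Q^T$ onto $G^T$ has diagonal entry $a_d(m-t)$ at every $m$-cycle. Since $G\subset G^T$, we also see that $a_d$ is non-increasing; this does not use \eqref{regular}.

Put
\[\tau^T(Y)=\tr(Q^TY)/\dim G,\qquad \|Y\|_T^2=\tau^T(Y^*Y).\]
These seminorms increase with $T$, and are invariant under relabellings that preserve $T$. By \eqref{regular}, $\tau^T(f)\le K^{|T|}\,\mathbb Ef$ for a function $f\ge0$, where $\mathbb E$ is the average over $m$-cycles.

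Let $J$ be a finite set of \emph{labels} and let $\pi\in\Sym(J)$. An injection $\iota$ of $J$ into the letters turns $\pi$ into $\pi^\iota\in S_m$. A \emph{normalized sum} is an operator
\[Y=m^{|\pi|/2-|J|}\sum_\iota\pi^\iota x_\iota .\]

\begin{lem}\label{bessel}
Suppose that each operator $x_\iota$ preserves the successors of the letters in $\iota(J)$. Then
\[\|Y\|_T^2\le m^{-|J|}\sum_\iota\|x_\iota\|^2_{T\cup\iota(J)}.\]
In particular, if the $x_\iota=f_\iota$ are functions, then
\begin{equation}\label{L2}
\|Y\|_T^2\le K^{|T|+|J|}\,m^{-|J|}\sum_\iota\mathbb E|f_\iota|^2 .
\end{equation}
\end{lem}

\begin{proof}
Choose one label in each of the $|J|-|\pi|$ cycles of $\pi$. By convexity, it suffices to fix the values of these labels and to prove
\[\Big\|\sum\pi^\iota x_\iota\Big\|_T^2\le\sum\|x_\iota\|_{T\cup\iota(J)}^2\]
for the remaining sum.

Suppose that a label $i$ has the fixed value $a$, and that the value of $\pi(i)$ is not yet fixed. Write the sum as $\sum_bY_b$ according to this value $b$. Then $Y_b\delta_\sigma$ is supported on permutations $\sigma'$ with $\sigma'(b)=\sigma(a)$. The space $G^{T\cup\{a\}}$ has an orthonormal basis of vectors on whose supports $\sigma(a)$ is constant, and the $Y_b$ send each such vector to mutually orthogonal vectors. Hence
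\[\Big\|\sum_b Y_b\Big\|^2_T\le\Big\|\sum_b Y_b\Big\|^2_{T\cup\{a\}}=\sum_b\|Y_b\|^2_{T\cup\{a\}}.\]
Repeat until all labels are fixed.
\end{proof}

\begin{lem}\label{overlap}
If the supports of $\pi$ and $\pi'$ share at most $s$ points, where $s\ge1$, then
\[|\pi\pi'|\ge|\pi|+|\pi'|-2(s-1).\]
\end{lem}

\begin{proof}
If $a$ is moved by $\pi$ and fixed by $\pi'$, replace $\pi$ by $(a\ \pi(a))\pi$. This removes $a$ from the support and lowers both $|\pi|$ and $|\pi\pi'|$ by one. Taking inverses gives the same reduction for $\pi'$. We may therefore assume that the supports coincide, and then $|\pi|+|\pi'|\le2(s-1)$.
\end{proof}

Consider a product of a fixed number of normalized sums with uniformly bounded functions as coefficients. These functions may depend on all the summation variables. Move the functions to the right and merge the factors two at a time. A pattern of $s$ coincidences between the labels of two factors gives a normalized sum times $m^{(|\pi|+|\pi'|-|\pi\pi'|)/2-s}$. By Lemma \ref{overlap} and \eqref{L2}:
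\begin{equation}\label{neglig}
\text{the terms with coincidences contribute $O(1/m)$ in $\|\cdot\|_T$.}
\end{equation}
Likewise, by \eqref{L2}, the terms in which a label takes one of a bounded number of prescribed values contribute $O(m^{-1/2})$. These values may depend on $\sigma$.

\subsection{Construction of the algebra}

We call the numbers $0,1,2,\dots$ \emph{marks}. Each of them is a letter once $m$ is large.

The \emph{shape} of $\sigma$ on a finite set $F$ is $(\sigma_F,\ell)$, where $m\ell(a)$ is the return time of $a$ to $F$. It lies in the compact space
\[\Sigma_F=\Sym(F)\times\{\ell\in[0,1]^F:\textstyle\sum\ell(a)\le1\}.\]
The shape of $\sigma$ on a subset of $F$, and the shape of $\sigma\pi$ for $\pi\in\Sym(F)$, are continuous functions of it.

Let $F$ be a finite set of marks. A \emph{symbol} over $F$ is a triple $x=[J,\pi,f]$, where $J$ is a finite set of labels, $\pi\in\Sym(J)$, and $f$ is a continuous function on $\Sigma_{F\sqcup J}$. It stands for the normalized sums
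\[x_m=m^{|\pi|/2-|J|}\sum_\iota\pi^\iota f_\iota ,\]
where $\iota$ avoids $F$, and $f_\iota(\sigma)$ is $f$ evaluated at the shape of $\sigma$ on $F\cup\iota(J)$. Let $\A_F$ be spanned by the symbols over $F$, subject to linearity in $f$ and invariance under renaming of labels. It is a unital $*$-algebra under
\[[J,\pi,f][J',\pi',f']=[J\sqcup J',\pi\pi',f^{\pi'^{-1}}f'],\qquad[J,\pi,f]^*=[J,\pi^{-1},\bar f^{\,\pi}].\]
Let $\A=\bigcup_F\A_F$. We use three operations on $\A$.
\begin{itemize}
\item \emph{Renaming of marks.} We write $x^{j\to k}$ when $j$ is renamed to a mark $k$ not involved in $x$.
\item \emph{Conjugation.} A finitary permutation $\gamma$ of the marks gives the automorphism $\alpha_\gamma[J,\pi,f]=[J,\pi,f^\gamma]$. It corresponds to $x_m\mapsto\gamma x_m\gamma^{-1}$.
\item \emph{Averaging.} The map $E_j$ turns the mark $j$ into an \emph{idle} label, that is, a label fixed by $\pi$. These maps commute, and $E_F=\prod_{j\in F}E_j$. If $y,y'$ do not involve $j$, then $E_j(yxy')=yE_j(x)y'$.
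\end{itemize}
A symbol with $i$ idle labels has \emph{size} at most $C$ if the sum of $|f_\iota(\sigma)|$ over the values of the idle labels is at most $Cm^i$, for all $m$, all $\sigma$, and all values of the marks and the other labels. Size is submultiplicative and is preserved by adjoints and by $\alpha_\gamma$.

\begin{lem}\label{states}
For a finite set $T$ of marks, $\omega_t(x)=\lim\tau^T(x_m)$ depends only on $t=|T|$. The functional $\omega_t$ is positive and invariant under renaming and averaging, and
\[\|x\|_t:=\omega_t(x^*x)^{1/2}=\lim\|x_m\|_T .\]
In the GNS representation of $\omega_t$, a symbol of size at most $C$ with $r$ non-idle labels has norm at most $K^{r/2}C$.
\end{lem}

\begin{proof}
Suppose that $x\in\A_F$, $i\in T\cap F$ and $i'\notin T\cup F$. We compare $x$ with $x^{i\to i'}$. The summands $G^\theta$ for which $\theta(T)$ meets $T\cup F\cup\{i'\}$ have total $\tau^T$-mass $O(1/m)$, so we discard them. We also discard the terms in which a label takes a value in $T\cup\{\sigma(i),i,i'\}$.

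For a remaining $\theta$, put $k=\theta(i)$. Exchanging the string $i\,k$ with the letter $i'$ in cycle notation preserves $G^\theta$, because after deletion of $T$ it is a relabelling. It carries the coefficients of $x$ to those of $x^{i\to i'}$, up to changes of $O(1/m)$ in the shapes. So the two limits agree. We may thus assume that $T\cap F=\emptyset$. The first assertion and the invariance now follow by relabelling.

By \eqref{neglig}, $\|x_my_m-(xy)_m\|_T\to0$. This gives positivity and the formula for $\|x\|_t$.

Finally, sum over the idle labels first and apply \eqref{L2} to the others. This gives $\omega_t(y^*(x^*x)^ny)\le C_{y,t}(K^rC^2)^n$ for all $n$. Repeated use of the Cauchy--Schwarz inequality yields $\|xy\|_t^2\le K^rC^2\|y\|_t^2$.
\end{proof}

Put $\omega=\omega_0$, and let $\Omega$ be its cyclic vector. Let $\M$ and $\M_F$ be the weak closures of $\A$ and $\A_F$ in the GNS representation. An element of $\M_F$ is said to involve only marks in $F$. A mark is \emph{fresh} if it is not involved in any element under discussion.

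Renamings are implemented by unitaries that fix $\Omega$. For $x\in\A$, $\eta,\eta'\in\A\Omega$ and fresh $k$, we have $\langle E_j(x)\eta,\eta'\rangle=\langle x^{j\to k}\eta,\eta'\rangle$. Hence $E_j$ extends to a normal positive map $\M_F\to\M_{F\setminus\{j\}}$, and $E_jx$ is the weak limit of $x^{j\to k}$ as $k\to\infty$.

``Central'' will always mean central in $\M$. Averaging preserves centrality, and $\omega$ is faithful on the centre because $\Omega$ is cyclic. If $e$ is a central projection and $z$ is the support of $E_je$, then $\omega(e(1-z))=\omega(E_j(e)(1-z))=0$. Thus
\begin{equation}\label{supp}
e\le\operatorname{supp}E_je .
\end{equation}

\subsection{Correlations are inner}

Let $\pi\in\Sym(F)$ and $z\in\A_F$. For $T$ disjoint from $F$ with $|T|=t$, put
\[\beta_{\pi,t}(z)=\lim m^{|\pi|/2}\tau^T(\pi z_m).\]
Average over all placements of the marks. This identifies $\beta_{\pi,t}(z)$ with the value of $\omega_t$ on the element obtained from $\pi z$ by turning all marks into labels. So the limit is finite, and $\beta_{\pi,t}\circ E_j=\beta_{\pi,t}$ if $\pi$ fixes $j$. With the same averaging, \eqref{neglig} and Lemma \ref{bessel} give
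\begin{gather}
\lim m^{|\pi|/2}\tau(y_m\pi x_m)=\beta_{\pi,0}(\alpha_\pi^{-1}(y)x),\label{corr}\\
|\beta_{\pi,t}(z)|\le K^{t/2}\|z\|_{t+|F|}.\label{betabound}
\end{gather}

We want to replace $\pi$ by an average of permutations of nearby letters. Let $J$ be a finite set of marks and let $J'=\{j':j\in J\}$ be a disjoint copy. Define a continuous function of the shape on $J\cup J'$ by
\[w_\eps(J,J')=\prod_{j\in J}\mathbf 1[\sigma_{J\cup J'}(j)=j']\cdot\frac2\eps\Big(1-\frac{\ell(j)}\eps\Big)_+ .\]
Its sum over the values of $J$ is at most $m^{|J|}$, and so is its sum over the values of $J'$. It is fixed by $\alpha_\gamma$ for $\gamma\in\Sym(J')$.

\begin{lem}\label{slide}
Let $x,y\in\A$ and $\gamma\in\Sym(J)$. Let $J'$ be fresh, and let primes denote the renaming of $J$ to $J'$. Then, as $\eps\to0$,
\[E_{J'}\big[\alpha_\gamma(y')\,w_\eps(J',J)\,x'\big]\longrightarrow\alpha_\gamma(y)x\]
in every seminorm $\|\cdot\|_t$.
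\end{lem}

\begin{proof}
We may assume that $x$ and $y$ are symbols. After summing over $J'$, both sides are normalized sums with the same permutation, and their coefficients are bounded independently of $\eps$.

Choose the $m$-cycle and the remaining labels at random. With probability $1-O(\eps)$, all marks and remaining labels are more than $\eps m$ apart along the cycle. In that case the $\lfloor\eps m\rfloor$ letters preceding each $j\in J$ are unchanged by all the permutations involved. The weight is supported on the choices of $j'$ among these letters, and its average is $1+o(1)$ as $m\to\infty$. Replacing each $j'$ by $j$ changes the relevant shapes by $O(\eps)$. The lemma follows from uniform continuity and \eqref{L2}.
\end{proof}

An \emph{intertwiner of type $\pi$} is an element $W$ of some $\M_F$ such that $Wx=\alpha_\pi(x)W$ for all $x\in\A$. Then $W^*W$ and $WW^*$ are central, and therefore equal. We call their support projection the \emph{support} of $W$. The partial isometry in the polar decomposition of $W$ is an intertwiner of the same type.

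\begin{prop}\label{inner}
Let $\pi$ be a permutation of marks with finite support $J$. There are intertwiners $W_n\in\M_J$ of type $\pi$ such that
\[B_\pi(x,y)=\lim_n\omega(y^*W_nx)\]
exists for all $x,y\in\M$, is strongly continuous on bounded sets, and equals $\lim m^{|\pi|/2}\tau(y_m^*\pi x_m)$ for $x,y\in\A$.
\end{prop}

\begin{proof}
Let $\pi'$ be the copy of $\pi$ on $J'$. Put $w=w_\eps(J,J')$ and $V_\eps=V_\eps(\pi)=[J',\pi',w]\in\A_J$. Note that $V_\eps(\pi)^*=V_\eps(\pi^{-1})$.

\emph{Step 1: for $x\in\A$, the vectors $V_\eps x\Omega$ are bounded as $\eps\to0$.} Let $x\in\A_F$ with $F\supset J$, and put $h_t=\|V_\eps x\|_t$. Regard $J'$ as fresh marks and set
\[a=w^{1/2}\alpha_{\pi'}(x),\qquad b=w^{1/2}V_\eps x,\qquad z=E_F[a^*b]\in\A_{J'} .\]
Expanding the factor $V_\eps^*$ in $\omega_t(x^*V_\eps^*V_\eps x)$ gives $h_t^2=\beta_{\pi'^{-1},t}(z)$.

The symbol $E_{J'}w$ has size at most $1$, so $\|b\|_t\le h_t$. The element $E_F[a^*a]=\alpha_{\pi'}(E_F[x^*wx])$ is a sum of a fixed number of symbols whose sizes are bounded independently of $\eps$. By Lemma \ref{states}, its norm is at most $C^2$, with $C$ independent of $\eps$ and $t$. Therefore
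\[\|z\|_t^2=\omega_t(z^*a^*b)\le\|az\|_t\|b\|_t\le C\|z\|_th_t .\]
By \eqref{betabound}, $h_t^2\le CK^{t/2}h_{t+|J|}$ for every $t$. Now $H=\sup_tK^{-t/2}h_t$ is finite by Lemma \ref{states}, and $H^2\le CK^{|J|/2}H$. Hence $h_0\le CK^{|J|/2}$.

\emph{Step 2: the limit.} Exchanging the names of $J$ and $J'$, we get
\[\omega(yV_\eps x)=\beta_{\pi,0}\big(E_{J'}[\alpha_\pi^{-1}(y')w_\eps(J',J)x']\big).\]
By Lemma \ref{slide} and \eqref{betabound}, this tends to $\beta_{\pi,0}(\alpha_\pi^{-1}(y)x)$. With Step 1, it follows that $V_\eps\eta$ converges weakly for $\eta\in\A\Omega$. It then also converges on the spans of $\M'\A\Omega$ and $(\M_J)'\A\Omega$, where primes now denote commutants. The same holds for $V_\eps^*$, so the limits are closable.

Let $V(\pi)$ and $\tilde V$ be the closures of the limit on these two spans. They are affiliated with $\M$ and $\M_J$, respectively. The formula for the limit gives $\alpha_\pi(x)V(\pi)\subset V(\pi)x$ for $x\in\A$. So in the polar decomposition $V(\pi)=U|V|$, the operator $|V|$ is affiliated with the centre, and $Ux=\alpha_\pi(x)U$. In particular $V(\pi)$ is normal. The inclusion $V(\pi)\subset V(\pi^{-1})^*$ of normal operators must be an equality. Since $\tilde V$ lies between the two, $V(\pi)=\tilde V$ is affiliated with $\M_J$.

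Take $W_n=V(\pi)\mathbf 1_{[0,n]}(|V|)$. Then $B_\pi(x,y)=\langle Ux|V|\Omega,y\Omega\rangle$, and the assertions follow from \eqref{corr}.
\end{proof}

\section{The moment inequality and the proof of Theorem \ref{main}}

For marks $a,j$, let $s(a,j)$ be the supremum of the supports of all intertwiners whose type sends $a$ to $j$. This central projection is invariant under renaming of the other marks. So it is also the supremum of the supports of the averages of these projections over the other marks, by \eqref{supp}. It follows that $s(a,j)\in\M_{\{a,j\}}$, and that in its definition we may use only intertwiners avoiding any given finite set of other marks. Taking adjoints and products of intertwiners gives
\[s(a,j)=s(j,a),\qquad s(a,j)s(j,k)\le s(a,k).\]
Put $\vartheta(a)=E_js(a,j)$. Then $s(a,j)\vartheta(a)=s(a,j)\vartheta(j)$, and $s(a,j)\le\operatorname{supp}\vartheta(a)$.

\begin{lem}\label{central}
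If $c\in\M_F$ is central, $j\in F$ and $k\notin F$, then $s(j,k)c=s(j,k)c^{j\to k}$.
\end{lem}

\begin{proof}
Let $l$ be fresh. The operators $E_l[w_\eps(j,l)c^{j\to l}]$ have norm at most $\|c\|$. For $x,y\in\A$, exchanging $j$ and $l$ gives
\[\omega\big(y\,w_\eps(j,l)c^{j\to l}x\big)=\omega\big(c\,E_l[y^{j\to l}w_\eps(l,j)x^{j\to l}]\big),\]
which tends to $\omega(ycx)$ by Lemma \ref{slide}. So these operators tend weakly to $c$. In the same way, $E_l[w_\eps(k,l)c^{j\to l}]$ tends weakly to $c^{j\to k}$.

Let $W$ be an intertwiner of type $\pi$, with $\pi(k)=j$. Then
\[W\,E_l[w_\eps(k,l)c^{j\to l}]=E_l[\alpha_\pi(w_\eps(k,l))c^{j\to l}]\,W .\]
The forward path of $k$ under $\sigma\pi$ follows that of $j$ under $\sigma$ until it meets the support of $\pi$. Hence $E_l|\alpha_\pi(w_\eps(k,l))-w_\eps(j,l)|$ has size at most $2$, and it vanishes unless that path meets the support within $\eps m$ steps. As in Lemma \ref{slide}, it tends strongly to $0$. In the limit, $Wc^{j\to k}=cW$. So $c=c^{j\to k}$ on the support of $W$.
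\end{proof}

\begin{lem}\label{transport}
For distinct marks $a,j,k$ there is a partial isometry $u(a;j,k)\in\M_{\{a,j,k\}}$, which is an intertwiner of type $(a\,k)(j\,k)$ with support $s(a,j)s(a,k)$. These elements are compatible with renaming, satisfy $u(a;j,k)^*=u(a;k,j)$, and have the following properties.
\begin{enumerate}
\item[(i)] $Wu(a;j,k)=s(a,j)W^{j\to k}$ for every intertwiner $W$ that does not involve $k$ and whose type sends $a$ to $j$.
\item[(ii)] $u(a;j,i)u(a;i,k)=s(a,i)u(a;j,k)$ and $u(a;i,j)u(a;k,i)=s(a,i)u(i;j,k)$.
\item[(iii)] $v\,u(a;j,k)=u(\gamma(a);j,k)\,v$ for every intertwiner $v$ of type $\gamma$ that involves neither $j$ nor $k$.
\end{enumerate}
Here an intertwiner is understood to involve all marks moved by its type.
\end{lem}

\begin{proof}
For a partial isometry $W$ as in (i), put $u_W=W^*W^{j\to k}$. It has type $(a\,k)(j\,k)$. If $W$ has support $e$, then $u_W$ has support $e\,s(a,k)$, by Lemma \ref{central}.

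Let $W_1,W_2$ be two such partial isometries, and put $Y=W_2W_1^*$. The type of $Y$ fixes $j$, so $(Y^{j\to l})^*Y$ is central for fresh $l$. By Lemma \ref{central},
\[(Y^{j\to l})^*(Y-Y^{j\to k})s(j,k)=0 .\]
Multiply on the left by $Y^{j\to l}$ and apply $E_l$. By \eqref{supp}, $Y=Y^{j\to k}$ on $s(j,k)$. Hence $u_{W_1}=u_{W_2}$ on their common support.

The $u_W$ therefore glue to a partial isometry $u=u(a;j,k)\in\M$ with the stated type and support. The construction is compatible with renaming and with adjoints. Apply to $ue=u_W$ the average $E$ over all marks other than $a,j,k$. This gives $uE(e)=E(u_W)$, so $u\in\M_{\{a,j,k\}}$ by \eqref{supp}.

Property (i) follows from the construction, the polar decomposition, and Lemma \ref{central} applied to $|W|$. The type of $u(a;j,i)$ sends $a$ to $i$ and $i$ to $j$. Applying (i) to it in these two ways gives (ii). In (iii) we may assume that $v$ is a partial isometry. Then $vu_Wv^*=u_{Wv^*}$, and the type of $Wv^*$ sends $\gamma(a)$ to $j$. Together with the same statement for $v^*$, this proves (iii).
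\end{proof}

For $x$ involving finitely many marks, and fresh $k$, define
\[P_{a,j}x=\vartheta(a)^{-1}E_k\big[u(a;j,k)\,x^{j\to k}\big],\]
taken to be zero where $\vartheta(a)=0$. This is a bounded operator of norm at most $\|x\|$. Indeed, the expression in brackets is supported under $s(a,k)$, so the Cauchy--Schwarz inequality bounds a matrix coefficient of its average by $\|x\|\,\|\vartheta(a)^{1/2}\eta\|\,\|\vartheta(a)^{1/2}\eta'\|$.

\begin{lem}\label{proj}
\begin{enumerate}
\item[(i)] $E_j[WP_{a,j}x]=E_j[Wx]$ for every intertwiner $W$ whose type sends $a$ to $j$.
\item[(ii)] $P_{a,j}$ is idempotent, and it is symmetric for the form $\omega(y^*x)$.
\item[(iii)] The maps $P_r:=P_{r-1,r}$, $r\ge1$, commute.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{transport}(i),
\[\vartheta(a)E_j[WP_{a,j}x]=E_jE_k[s(a,j)(Wx)^{j\to k}]=\vartheta(a)E_j[Wx].\]
Since $W$ is supported under $\operatorname{supp}\vartheta(a)$, this proves (i). Taking $W=u(a;k,j)$ gives idempotence. Symmetry follows by exchanging the names $j$ and $k$.

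For (iii), let $r<r'$ and put $v=u(r-1;r,k)$. Its type sends $k$ to $r$ and fixes the non-fresh marks greater than $r$. By Lemma \ref{transport}(iii) and the equality $v\vartheta(k)=v\vartheta(r)$, we have $P_{r'}(vx^{r\to k})=v(P_{r'}x)^{r\to k}$. Now apply $\vartheta(r-1)^{-1}E_k$.
\end{proof}

\begin{lem}\label{noise}
Let $p$ be even, and put $\xi=(1-P_1)\cdots(1-P_p)1\in\M_{\{0,\dots,p\}}$. Then $P_r\xi=0$ for $1\le r\le p$, and
\[\omega(\xi^*\xi)=\omega(\xi)\ge2^{-p}.\]
\end{lem}

\begin{proof}
By Lemma \ref{proj}, only the inequality needs proof. Put
\[D(a)=E_jE_k\,u(a;j,k),\qquad b(a)=E_jP_{a,j}1=\vartheta(a)^{-1}D(a).\]
The $b(a)$ are self-adjoint contractions, and they commute by Lemma \ref{transport}(iii). We first show that
\begin{equation}\label{rec}
E_jP_{a,j}\big(b(j)^n\big)=b(a)^{n+1}\qquad(n\ge0).
\end{equation}
Let $Z=E_ku(a;i,k)$. By Lemma \ref{transport}(ii), $Z^*Z=s(a,i)D(a)$ and $ZZ^*=s(a,i)D(i)$. Using Lemma \ref{transport}(ii) and (iii), we get
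\[s(a,i)\,E_jE_k\big[u(a;j,k)D(k)^n\big]=Z^*D(i)^nZ=s(a,i)D(a)^{n+1}.\]
Average over $i$ and divide by $\vartheta(a)^{n+2}$. Since $\vartheta(k)=\vartheta(a)$ on the support of $u(a;j,k)$, this gives \eqref{rec}.

Under $\omega$, the $b(a)$ are exchangeable random variables. Let $\mu$ be their directing random measure in de Finetti's theorem, so that $E_j(b(j)^n)=\int y^n\,d\mu(y)$. Consider the self-adjoint operator
\[(Rf)(y)=\int f\,d\mu-yf(y)\]
on $L^2(\mu)$. Apply $E_p,\dots,E_1$ to $\xi$ in turn. By \eqref{rec}, the result is the polynomial $R^p1$ evaluated at $b(0)$. As $p$ is even, two applications of Jensen's inequality give
\[\omega(\xi)=\omega\big(\langle R^p1,1\rangle_\mu\big)\ge\omega\big(\langle R1,1\rangle_\mu^p\big)\ge\big(1-\omega(b(0))\big)^p .\]

It remains to show that $\omega(b(a))\le\frac12$. Let $\kappa=(a\,k)(j\,k)$ and $u=u(a;j,k)$. Let $\chi_\pm\in\A$ be the indicator of $\sigma_{\{a,j,k\}}=\kappa^{\pm1}$, and put $\chi=\chi_++\chi_-$. Since $G$ is supported on $m$-cycles, $\chi\Omega=\Omega$. Moreover $\chi\alpha_\kappa(\chi)=\chi_+$ and $\alpha_\kappa^{-1}(\chi)\chi=\chi_-$, so $\chi u\chi=\chi_+u\chi_-$.

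For $\delta>0$ let $c=s(a,j)s(a,k)\vartheta(a)^{-1}\mathbf 1[\vartheta(a)>\delta]$. Exchanging $j$ and $k$ fixes $c$ and exchanges $\chi_+$ with $\chi_-$. Hence
\[|\omega(cu)|\le\omega(c\chi_+)^{1/2}\omega(c\chi_-)^{1/2}=\tfrac12\omega(c)\le\tfrac12\omega(\vartheta(a))\le\tfrac12 .\]
As $\delta\to0$, $\omega(cu)$ tends to $\omega(b(a))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{moment}]
Let $\zeta=(0\,1\,\dots\,p)$ and $x\in\A_{\{0,\dots,p\}}$. Put
\[Y=m^{-p/2}\sum_\iota\zeta^\iota x_m^\iota .\]
Here $\iota$ runs over the injections of $\{0,\dots,p\}$ into the letters with $\iota(0)=0$, and $x_m^\iota$ is $x_m$ with its marks moved by $\iota$.

Expand $\tau(Y^*Y)$, and $\tau(X^qY)$ for $q\le p$, according to the pattern of coincidences among the summation indices. By invariance under relabelling, each of the finitely many patterns contributes
\[(1+o(1))\,m^e\,\tau(y_m^*\gamma^{-1}\zeta x_m),\qquad e=p+v-s-(p+q)/2 .\]
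In this formula $\gamma$ and $y$ involve $0$ and $v\le q$ further marks, $s$ of which lie in $\{1,\dots,p\}$. For $Y^*Y$, we take $q=v=p$, and $(\gamma,y)$ is a renaming of $(\zeta,x)$. For $X^qY$, we have $y=1$, and $\gamma$ is a product of $q$ transpositions $(0\,k)$. At least $2v-q$ of the marks $k$ occur only once, and deleting such a factor lowers $|\gamma|$ by one. So in both cases $|\gamma|\ge2v-q$.

Put $\pi=\gamma^{-1}\zeta$. Lemma \ref{overlap} gives $|\pi|\ge|\gamma|+p-2s\ge2e$. By Proposition \ref{inner}, the pattern contributes $B_\pi(x,y)$ in the limit if $|\pi|=2e$, and $0$ otherwise.

If $s=p$, then $q=v=p$ and $e=0$, so only the pattern with $\gamma=\zeta$ survives. It contributes $\omega(x^*x)$ to $\lim\tau(Y^*Y)$, and $\omega(x)$ to $\lim\tau(X^pY)$.

If $s<p$, some $r\in\{1,\dots,p\}$ is involved in neither $\gamma$ nor $y$, and then $\pi(r-1)=r$. By Kaplansky's density theorem, we can let $x$ tend strongly to $\xi$ within a bounded subset of $\A_{\{0,\dots,p\}}$. The contribution then tends to $B_\pi(\xi,y)$, where $y$ is $1$ or a renaming of $\xi$ that does not involve $r$. This is zero, because by Lemma \ref{proj}(i)
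\[\omega(y^*W_n\xi)=\omega(y^*E_r[W_n\xi])=\omega(y^*E_r[W_nP_r\xi])=0 .\]

Thus both $\lim\tau(Y^*Y)$ and $\lim\tau(\Phi(X)Y)$ tend to $\omega(\xi)$ as $x\to\xi$. The Cauchy--Schwarz inequality and Lemma \ref{noise} give $\lim\tau(\Phi(X)^2)\ge\omega(\xi)\ge2^{-p}$. Since the ultrafilter was arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with (ii). Suppose that it fails for some $\eps$ and some $c<1$. Then for infinitely many $d$ there is an $M\ge(\frac12+\eps)d^2$ with $a_d(M)>c^M$. Choose $K>1$ so large that
\[\lambda:=\Big(1-\frac{\log(1/c)}{\log K}\Big)\Big(\frac12+\eps\Big)>\frac12 .\]
Let $m\in\{1,\dots,M\}$ maximize $K^ma_d(m)$. Then \eqref{regular} holds. Also $K^m\ge(cK)^M$, so $m\ge\lambda d^2$.

As explained in the introduction, $G$ lies in an $X$-invariant subspace on which $\|X\|\le\lambda^{-1/2}$. The monic Chebyshev polynomial $\Phi$ of degree $p$ for the interval $[-\lambda^{-1/2},\lambda^{-1/2}]$ is bounded there by $2(4\lambda)^{-p/2}$. Proposition \ref{moment} gives
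\[2^{-p}\le4(4\lambda)^{-p}\]
for every even $p$. This contradicts $\lambda>\frac12$.

For (i), since $a_d$ is non-increasing, we may take $m=d(d+1)/2$ and $d\ge2$. Let $\nu=(d,d-1,\dots,1)$. Let $\mathrm{Cl}$ be the complex Clifford algebra on $e_1,\dots,e_m$. The elements $\pm(e_i-e_j)/\sqrt2$ generate a double cover of $S_m$, and under left multiplication $\mathrm{Cl}$ is a sum of basic spin representations. Let $V$ be an irreducible spin representation labelled by $\nu$.

By Stembridge's theorem \cite[Theorem 9.3]{Ste}, a Specht module $S^\mu$ can occur in the product of $V$ with a basic spin representation only if the Schur function $s_\mu$ occurs in the Schur $P$-function of $\nu$. For the staircase $\nu$, that $P$-function equals $s_\nu$ \cite[III.8]{Mac}. Hence $V\otimes\mathrm{Cl}$ is a multiple of $S^\nu$ (see also \cite{Bes}). By the hook formula,
\[\dim V\ge2^{-m}\dim S^\nu\ge m!/(4d)^m .\]

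Let $\chi(g)$ be the coefficient of $e_1\cdots e_{m-1}$ in $g\in\mathrm{Cl}$. A lift $g$ of $\sigma$ is a product of $|\sigma|$ vectors up to sign, so $\chi(g)=0$ unless $\sigma$ is an $m$-cycle. For an $m$-cycle, $\chi(g)$ is a nonzero multiple of a maximal minor of the incidence matrix of a tree, so it is nonzero.

For every matrix coefficient $\psi$ of $V$, the product $\chi\psi$ is therefore a function on $S_m$ that is supported on $m$-cycles and lies in the $\nu$-isotypic component. As $\nu$ has $d$ rows, $\chi\psi\in G$. The projection onto the matrix coefficients of $V$ has constant diagonal and trace $(\dim V)^2$. Its compression to the lifts of $m$-cycles has trace $(\dim V)^2/m$, and hence at least this rank. Using $m\ge d^2/2$, we conclude that
\[a_d(m)\ge\frac{(\dim V)^2}{m!}\ge\frac{m!}{(16d^2)^m}\ge(32e)^{-m}\ge100^{-m}.\qedhere\]
\end{proof}

\end{document}
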